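# Condensation inversion and Witt equivalence without semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulevičius proved that two modular fusion categories in characteristic zero are Witt equivalent if and only if one is a generalised orbifold of the other. We determine the orbifold relation on all modular tensor categories, semisimple or not, in every characteristic. One category is an orbifold of another if and only if they have a Witt trivialisation which preserves projective objects and satisfies a scissors identity. The equivalence relation generated by orbifolds is the existence of a common condensation. For semisimple categories both relations are Witt equivalence. In general all three differ, and condensations need not be invertible, even over $\mathbb C$. For Drinfeld doubles of finite groups in characteristic $p$, the orbifold relation is the embedding relation of $p$-fusion systems.

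## 1 Introduction

An *orbifold datum* $\mathbb A$ in a ribbon category $\mathcal C$ is the input of a state sum inside the three-dimensional field theory of $\mathcal C$ [CRS]. Its line defects form a new ribbon category $\mathcal C_{\mathbb A}$ [MR]. For modular fusion categories (MFCs), Mulevičius determined what can be reached in this way. The passage to the local modules $\mathcal C_B^\circ$ of a condensable algebra can always be undone [Mul, Thm. 1.2]. In characteristic zero, an MFC is of the form $\mathcal C_{\mathbb A}$ if and only if it is Witt equivalent to $\mathcal C$ [Mul, Thm. 1.4].

Orbifold data make sense in any idempotent complete ribbon category [HPRW], and Witt equivalence has since been developed without semisimplicity [SY, OU]. We therefore consider all *modular tensor categories* (MTCs), i.e. finite ribbon categories with non-degenerate braiding, over an algebraically closed field $\Bbbk$ of any characteristic. We call $\mathcal D$ an *orbifold* of $\mathcal C$ if $\mathcal D\simeq\mathcal C_{\mathbb A}$ as ribbon categories. Both statements of [Mul] fail in this generality, and we find the necessary and sufficient conditions which replace them.

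### Condensation inversion

Write $\widetilde{\mathcal C}$ for $\mathcal C$ with the reversed braiding. A *Witt trivialisation* of $(\mathcal C,\mathcal D)$ is a pivotal finite tensor category $\mathcal S$ with a pivotal braided equivalence
$$\widetilde{\mathcal C}\boxtimes\mathcal D\simeq\mathcal Z(\mathcal S).$$
If one exists, $\mathcal C$ and $\mathcal D$ are *Witt equivalent*. For MFCs this is the notion used in [Mul]. A Witt trivialisation gives tensor functors $F\colon\mathcal C\to\mathcal S$ and $F'\colon\mathcal D\to\mathcal S$ with half-braidings $\gamma$. We call it *exact* if both functors preserve projective objects.

The inversion in [Mul] rests on the fact that a loop with the Kirby colour cuts a line passing through it. In general we have to look for such a colour in $\mathcal S$. For $M\in\mathcal S$, $Z\in\mathcal D$ and $h\colon\mathbb 1\to F'Z$, define the *lasso*
$$\lambda_M(h)=(\widetilde{\mathrm{ev}}_M\otimes1)\circ(1\otimes\gamma_{F'Z,M^*})\circ(1\otimes h\otimes1)\circ\mathrm{coev}_M\ \in\mathcal S(\mathbb 1,F'Z). \tag{1.1}$$
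It extends linearly to $\mathrm{Gr}(\mathcal S)$, the Grothendieck group tensored with $\Bbbk$. We call $\Omega\in\mathrm{Gr}(\mathcal S)$ a *cutting colour* if, for every $Z$, the map $\lambda_\Omega$ is a projection of $\mathcal S(\mathbb 1,F'Z)$ onto its subspace $\mathcal D(\mathbb 1,Z)$.

**Theorem 1.1.** Let $\mathcal C,\mathcal D$ be MTCs. Then $\mathcal D$ is an orbifold of $\mathcal C$ if and only if $(\mathcal C,\mathcal D)$ has an exact Witt trivialisation with a cutting colour.

For a given $\mathcal S$ this is a finite check. The lassos define a linear map $\sigma\colon\mathrm{Gr}(\mathcal S)\to\operatorname{End}(B')$ for a certain algebra $B'\in\mathcal D$. A cutting colour exists precisely when $\dim B'\ne0$ and $\sigma$ is surjective (Proposition 4.5). For $\mathcal S=\mathcal D_{B'}$ this is a criterion for inverting a condensation (Corollary 5.1).

### Witt equivalence

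The orbifold relation turns out not to be symmetric. We call the equivalence relation generated by it *orbifold equivalence*.

**Theorem 1.2.** For MTCs $\mathcal C,\mathcal D$ the following are equivalent:

1. $\mathcal C$ and $\mathcal D$ are orbifold equivalent.
2. $(\mathcal C,\mathcal D)$ has an exact Witt trivialisation.
3. There are condensable algebras $B\in\mathcal C$, $B'\in\mathcal D$ and a ribbon equivalence $\mathcal C_B^\circ\simeq\mathcal D_{B'}^\circ$.

Up to ribbon equivalence, each class contains exactly one MTC with no condensable algebra other than $\mathbb 1$.

### Some corollaries

For MFCs both extra conditions are automatic. This gives [Mul, Thm. 1.4] in every characteristic (Corollary 5.2). Without semisimplicity neither condition can be dropped.

**Theorem 1.3.** Let $\operatorname{char}\Bbbk=0$. There are MTCs $\mathcal C,\mathcal D$ such that

1. $\mathcal C$ is Witt equivalent, but not orbifold equivalent, to $\mathrm{Vect}$;
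2. $\mathcal C$ is the condensation of $\mathcal D$ by an algebra of dimension $3$, but $\mathcal D$ is not an orbifold of $\mathcal C$.

Now let $\operatorname{char}\Bbbk=p>0$ and write $\mathcal Z(G)=\mathcal Z(\mathrm{Vect}_G)$ for a finite group $G$. All these MTCs condense to $\mathrm{Vect}$, yet the orbifold relation among them is far from trivial. Let $S$ be a Sylow $p$-subgroup of $H$. We say that *the $p$-fusion system of $H$ embeds in that of $G$* if there is an injective homomorphism $\iota\colon S\to G$ with the following property: whenever $Q\le S$, $h\in H$ and $h^{-1}Qh\le S$, there is $g\in G$ with
$$\iota(h^{-1}qh)=g^{-1}\iota(q)g\quad\text{for all }q\in Q. \tag{1.2}$$

**Theorem 1.4.** $\mathcal Z(H)$ is an orbifold of $\mathcal Z(G)$ if and only if the $p$-fusion system of $H$ embeds in that of $G$. In particular, the two are orbifolds of each other if and only if the fusion systems are isomorphic.

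By Oliver's proof of the Martino–Priddy conjecture [Ol], the last condition says that $BG$ and $BH$ have homotopy equivalent $p$-completions.

Several ideas come from earlier work. Common condensations and anisotropic representatives go back to [FFRS, DMNO, DNO]. Ostrik and Utiralova [OU, Prop. 5.18] found unique representatives of non-semisimple Witt classes by condensing *exact* algebras. Theorem 1.2 concerns *separable* algebras, and by Theorem 1.3 it describes a strictly finer relation. Lasso actions of fusion rings are familiar in the semisimple case [FRS, GR]. The view of an orbifold datum as a tensor category over $\mathcal C$ appears in [MR, Mul, CM, HPRW] and is related to the separable algebras of [De]. We use it as a tool and prove the form that we need.

Section 2 collects known results, and Section 3 translates orbifold data into tensor categories. Section 4 studies Witt trivialisations. Theorems 1.1 and 1.2 are proved in Sections 5 and 6, and Theorems 1.3 and 1.4 in Section 7.

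## 2 Preliminaries

All abelian categories are finite and $\Bbbk$-linear, and tensor subcategories are closed under subquotients.

### 2.1 Finite tensor categories

- **(P1)** [EGNO, Ch. 6, 7] The *image* of a tensor functor $F\colon\mathcal C\to\mathcal S$ consists of the subquotients of the objects $FX$. The functor is *surjective* if $\operatorname{im}F=\mathcal S$. It is *perfect* if it preserves projectives, which can be tested on one non-zero projective. A surjective functor is perfect, and its right adjoint sends $\mathbb 1$ to an object of Frobenius–Perron dimension $\operatorname{FPdim}\mathcal C/\operatorname{FPdim}\mathcal S$. Perfectness is equivalent to $\mathcal S$ being an exact $\mathcal C$-module category, and to $\operatorname{im}F$ being a direct summand of $\mathcal S$. Exact module categories are direct sums of indecomposable ones, on which module endomorphisms of the identity are scalars. Module functors between them are exact and preserve projectives.

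- **(P2)** [EGNO, Sec. 7.16, 7.17] For a tensor subcategory $\mathcal T\subseteq\mathcal S$, let $\mathcal Z(\mathcal T;\mathcal S)$ consist of the objects of $\mathcal S$ with a half-braiding against $\mathcal T$. It has Frobenius–Perron dimension $\operatorname{FPdim}\mathcal T\cdot\operatorname{FPdim}\mathcal S$, and $\mathcal Z(\mathcal S)\to\mathcal Z(\mathcal T;\mathcal S)$ is surjective. A proper tensor subcategory has strictly smaller dimension.

- **(P3)** [Sh1], [LW, Sec. 4] If an MTC $\mathcal X$ has a modular tensor subcategory $\mathcal Y$, then the centraliser $\mathcal Y'$ is modular and $\mathcal X\simeq\mathcal Y\boxtimes\mathcal Y'$. Also $\mathcal Z(\mathcal X)\simeq\widetilde{\mathcal X}\boxtimes\mathcal X$.

- **(P4)** [KZ, Thm. 2.5.1] A multitensor category $\mathcal M$ has components $\mathcal M_{ij}=\mathbb 1_i\otimes\mathcal M\otimes\mathbb 1_j$. The unit of $\mathcal Z(\mathcal M)$ is simple if and only if $\mathcal M$ is indecomposable. In that case projection gives $\mathcal Z(\mathcal M)\simeq\mathcal Z(\mathcal M_{ii})$. This equivalence is pivotal if $\mathcal M$ is.

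### 2.2 Commutative algebras

As in [Mul], a *condensable algebra* is a commutative haploid symmetric Frobenius algebra $(B,\mu,\eta,\Delta,\varepsilon)$ with $\mu\Delta=\mathrm{id}$. Its dimension is $\varepsilon\eta$, and we allow it to vanish. For any haploid Frobenius algebra, the bimodule maps $B\to B\otimes B$ are the multiples of $\Delta$. Such an algebra is therefore separable if and only if $\mu\Delta\neq0$.

- **(P5)** [SY] Let $F\colon\mathcal X\to\mathcal S$ be a central tensor functor with right adjoint $R$. Then $B=R(\mathbb 1)$ is a haploid commutative exact algebra, and $\operatorname{im}F\simeq\mathcal X_B$, with $F$ the free module functor. If $F$ is braided, then $B$ centralises $\mathcal X$, so $F$ is an embedding when $\mathcal X$ is non-degenerate. The algebra $L$ of the forgetful functor $\mathcal Z(\mathcal S)\to\mathcal S$ satisfies $\mathcal Z(\mathcal S)_L^\circ\simeq\mathrm{Vect}$.

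- **(P6)** [SY] Let $B$ be a haploid commutative exact symmetric Frobenius algebra in an MTC $\mathcal X$. Then $\mathcal X_B$ is a pivotal tensor category and $\mathcal X_B^\circ$ is an MTC of Frobenius–Perron dimension $\operatorname{FPdim}\mathcal X/(\operatorname{FPdim}B)^2$. There is a pivotal braided equivalence $\mathcal Z(\mathcal X_B)\simeq\widetilde{\mathcal X_B^\circ}\boxtimes\mathcal X$. Separable algebras are exact, and a haploid algebra is exact if and only if it is simple [CST].

- **(P7)** If $\mathcal S$ is pivotal and $Q\in\mathcal Z(\mathcal S)$ is condensable, then $\mathcal S_Q$ is a pivotal multitensor category and $\mathcal Z(\mathcal S_Q)\simeq\mathcal Z(\mathcal S)_Q^\circ$ [Sch]. For condensable $B\in\mathcal X$, the category $\mathcal X_B^\circ$ is a direct summand of $\mathcal X_B$; we write $N^\circ$ for the local part of $N$. The forgetful functor $\mathcal X_B^\circ\to\mathcal X$ preserves commutative symmetric Frobenius algebras and separability, and a condensation of a condensation is a condensation ([FFRS], [Mul, Sec. 4.2, 6.1]).

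### 2.3 Traces

A *trace* on a category $\mathcal M$ is a cyclic family of linear maps $\mathsf t_P\colon\operatorname{End}(P)\to\Bbbk$, for $P$ projective, such that the pairings $\mathcal M(N,P)\times\mathcal M(P,N)\to\Bbbk$ are perfect. On a right $\mathcal C$-module category we require invariance under right partial traces over objects of $\mathcal C$. A trace on a pivotal multitensor category is *two-sided* if it is invariant under left and right partial traces.

- **(P8)** For a pivotal tensor category $\mathcal S$, the induced pivotal structure of $\mathcal Z(\mathcal S)$ is ribbon if and only if $\mathcal S$ is spherical in the sense of Douglas, Schommer-Pries and Snyder, and then $\mathcal Z(\mathcal S)$ is an MTC [Sh2]. This holds if and only if $\mathcal S$ has a two-sided trace [SS].

In particular, MTCs and Witt trivialisations have two-sided traces, and we always fix one. The next lemma is standard; see [Schm] for the semisimple case.

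**Lemma 2.1.** Let $\Phi\colon\mathcal M\to\mathcal N$ be a module functor between exact $\mathcal C$-module categories with traces. Let $\Phi^\dagger$ be its right adjoint, with unit $\widetilde{\mathrm{coev}}$ and counit $\widetilde{\mathrm{ev}}$. There is a unique adjunction $\Phi^\dagger\dashv\Phi$, with unit $\mathrm{coev}$ and counit $\mathrm{ev}$, such that
$$\mathsf t_{\Phi P}(f)=\mathsf t_P(\mathrm{ev}\circ\Phi^\dagger f\circ\widetilde{\mathrm{coev}}). \tag{2.1}$$
With these adjunctions, module functors form a pivotal 2-category.

*Proof.* For projective $P,Q$ the traces give
$$\mathcal N(Q,\Phi P)\cong\mathcal N(\Phi P,Q)^*\cong\mathcal M(P,\Phi^\dagger Q)^*\cong\mathcal M(\Phi^\dagger Q,P).$$
This extends to all objects by exactness, since projectives and injectives coincide. It satisfies (2.1), and non-degeneracy gives uniqueness. Denoting adjuncts by $\sharp$, we have $\mathsf t(ab)=\mathsf t(b^\sharp a^\sharp)$ for $a\colon\Phi P\to Q$ and $b\colon Q\to\Phi P$. This formula is symmetric in $\Phi$ and $\Phi^\dagger$ and compatible with composition. It also shows that the two mates of a natural transformation agree. Applied to the isomorphisms $\Phi(-\otimes X)\cong\Phi(-)\otimes X$, this shows that the adjunction is $\mathcal C$-linear. ∎

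An endomorphism $\delta$ of $\Phi$ thus has traces $\operatorname{tr}^r\delta=\widetilde{\mathrm{ev}}\circ\delta\Phi^\dagger\circ\mathrm{coev}$ and $\operatorname{tr}^l\delta=\mathrm{ev}\circ\Phi^\dagger\delta\circ\widetilde{\mathrm{coev}}$. For $M\in\mathcal M$ and $d\in\operatorname{End}(M)$, put $\Phi_M=M\otimes-\colon\mathcal C\to\mathcal M$ and
$$\kappa(M,d)=\operatorname{tr}^r(d\otimes-)\in\operatorname{End}(\mathrm{id}_{\mathcal M}).$$

Following [Mul, Sec. 3.2], a *symmetric separable Frobenius algebra* $(A,\psi)$ is a symmetric Frobenius algebra with an invertible element $\psi\colon\mathbb 1\to A$, such that inserting $\psi^2$ between $\Delta$ and $\mu$ gives $\mathrm{id}_A$. We write $\psi_l,\psi_r$ for its left and right actions.

**Lemma 2.2.**

1. For such $(A,\psi)$, the category ${}_A\mathcal C$ is exact and has the trace $\mathsf t^A(f)=\mathsf t(\psi_l^2f)$. Lemma 2.1 gives the pivotal structure of ${}_A\mathcal C_A$ from [Mul, Sec. 3.3], and $\kappa(A,\psi_r^2)=\mathrm{id}$.
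2. Let $\mathcal M$ be exact with a trace, and let $M\in\mathcal M$. Then $A=\Phi_M^\dagger(M)$ is a symmetric Frobenius algebra. If $\psi\in\operatorname{Aut}(M)$ and $\kappa(M,\psi^2)=\mathrm{id}$, then $(A,\psi)$ is separable and $\Phi_M^\dagger\colon\mathcal M\to{}_A\mathcal C$ is a trace-preserving equivalence.

*Proof.* (1) Every module is a retract of a free one, which gives exactness. For $P$ projective in $\mathcal C$, taking the left partial trace over $A$ and using separability gives
$$\mathsf t^A_{A\otimes P}(f)=\mathsf t_P\big((\varepsilon\otimes1)f(\eta\otimes1)\big). \tag{2.2}$$
So $\mathsf t^A$ is non-degenerate, and the adjunctions of $\Phi_A$ are those of the Frobenius structure. Then $\kappa(A,\psi_r^2)=\mathrm{id}$ is the separability condition. For a bimodule $N$, the left partial trace over $N$ in $\mathcal C$ gives (2.1) for $N\otimes_A-$ with the duality maps of [Mul].

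(2) In a pivotal 2-category $\Phi^\dagger\Phi$ is a symmetric Frobenius algebra. Inserting $\psi^2$ between $\Delta$ and $\mu$ gives $\Phi_M^\dagger\kappa(M,\psi^2)\Phi_M=\mathrm{id}$. The identity of $\mathcal M$ is a retract of $\Phi_M\Phi_M^\dagger$, so $\Phi_M^\dagger$ is faithful and exact, hence monadic. By (2.1) and (2.2) the traces agree on free modules. ∎

Suppose that $\mathcal M$ is a pivotal multitensor category with a two-sided trace, on which $\mathcal C$ acts through a pivotal functor. Then $\Phi_{M\otimes M'}=M\otimes\Phi_{M'}$, and therefore
$$\kappa(M\otimes M',d\otimes d')_Y=(\widetilde{\mathrm{ev}}_M\otimes1)\circ\big(d\otimes\kappa(M',d')_{M^*\otimes Y}\big)\circ(\mathrm{coev}_M\otimes1). \tag{2.3}$$

## 3 Generalised orbifolds

### 3.1 Orbifold data and the associated categories

We recall the definitions of [Mul, Sec. 5.1], written in terms of functors. The string diagrams given there are the values of the identities below at the object $A$. They imply the general case because every module is a retract of a free one.

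An orbifold datum $\mathbb A=(A,T,\alpha,\bar\alpha,\psi,\phi)$ in an MTC $\mathcal C$ starts from a symmetric separable Frobenius algebra $(A,\psi)$ and a scalar $\phi\in\Bbbk^\times$. Put $\mathcal M={}_A\mathcal C$ and $d=\psi_r^2\in\operatorname{End}_{\mathcal M}(A)$. Identify $\mathcal B={}_A\mathcal C_A$ with the category of module endofunctors of $\mathcal M$.

By the Eilenberg–Watts theorem, the $A$-$(A\otimes A)$-bimodule $T$ amounts to a product $x*y=T\otimes_{A\otimes A}(x\otimes y)$ on $\mathcal M$ which is $\mathcal C$-linear in both variables. Linearity in the first variable uses the inverse braiding. We get objects $\ell_a=a*-$ and $r_b=-*b$ of $\mathcal B$. The map $\alpha$ is a $\mathcal C$-linear natural transformation $x*(y*z)\to(x*y)*z$.

Let $\Phi,\Psi$ be endofunctors with two-sided adjoints. Call an isomorphism $\chi\colon K\Phi\to\Psi K$ *compatible with adjoints* if its two mates $K\Phi^\dagger\rightleftarrows\Psi^\dagger K$ are inverse to each other. These mates are formed from $\chi$ and $\chi^{-1}$ using the two adjunctions. Together with $\chi$ they then carry the four duality maps of $\Phi$ to those of $\Psi$. The conditions on $\mathbb A$ are:

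- **(O1)–(O3)** $\alpha$ satisfies the pentagon identity and has inverse $\bar\alpha$.
- **(O4), (O5)** The isomorphism $\ell_{x*b}\cong\ell_x\ell_b$ is compatible with adjoints, for $K=\ell\colon\mathcal M\to\mathcal B$, $\Phi=r_b$ and $\Psi=-\circ\ell_b$.
- **(O6), (O7)** The isomorphism $r_b\ell_a\cong\ell_ar_b$ is compatible with the adjoints of $\ell_a$. Taking duals in $\mathcal B$, this is the same as compatibility with the adjoints of $r_b$.
- **(O8)** $\operatorname{tr}^r\ell_d=\operatorname{tr}^l\ell_d=\operatorname{tr}^lr_d=\phi^{-2}$.

An object of $\mathcal C_{\mathbb A}$ is a functor $N\in\mathcal B$ with natural isomorphisms
$$\tau_1\colon N(x*y)\to Nx*y,\qquad\tau_2\colon N(x*y)\to x*Ny,$$
which are $\mathcal C$-linear in both variables. They satisfy the axioms of a bimodule functor, (T1)–(T5), and are compatible with the adjoints of $N$, (T6) and (T7). The pivotal monoidal structure comes from $\mathcal B$. By [MR, Lem. 3.4], the braiding evaluated on $x*y$ is
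$$NN'(x*y)\to N(N'x*y)\to N'x*Ny\to N'(x*Ny)\to N'N(x*y). \tag{3.1}$$

### 3.2 Orbifold data as tensor categories

**Proposition 3.1.** Let $\mathbb A$ be an orbifold datum in $\mathcal C$. Then $(\mathcal M,*)$ is a pivotal multitensor category, $\mathsf t^A$ is two-sided, and $\operatorname{tr}^ld=\operatorname{tr}^rd=\phi^{-2}$. The action of $\mathcal C$ comes from a pivotal braided functor $\widetilde{\mathcal C}\to\mathcal Z(\mathcal M)$, and $\mathcal C_{\mathbb A}$ is equivalent, as a pivotal braided category, to the centraliser of its image.

*Proof.* Let $\mathcal R$ be the monoidal category of pairs $(N,\tau_1)$ satisfying the axiom of a right module functor. By the pentagon identity, $\ell$ is a multiplicative functor $\mathcal M\to\mathcal R$. By (O6) and (O7), $\ell_a^\dagger$ lies in $\mathcal R$ and the four duality maps are morphisms of $\mathcal R$. Hence the mates in (O4) and (O5) are morphisms of $\mathcal R$ too.

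We show that $\ell\colon\mathcal M\to\mathcal R$ is an equivalence. For $\theta\colon\ell_a\to\ell_{a'}$ in $\mathcal R$, put
$$f=\mathrm{ev}\circ r_A^\dagger\big((a'*d)\circ\theta_A\big)\circ\widetilde{\mathrm{coev}}\colon a\to a'.$$
Since $\theta$ is a module transformation, $\ell(\theta_A)$ corresponds to $\theta\ell_A$. So (O4), (O5) and (O8) give $\ell(f)=\theta\cdot\operatorname{tr}^r\ell_d=\phi^{-2}\theta$. If $\theta=\ell(g)$, then $f=g\circ\operatorname{tr}^lr_d=\phi^{-2}g$. Thus $\ell$ is fully faithful.

By (O8), the identity functor is a retract in $\mathcal R$ of $\ell_A\ell_A^\dagger\cong\ell(r_A^\dagger A)$. It is therefore isomorphic to $\ell_U$ for some $U$. Every $N\in\mathcal R$ then satisfies $N\cong N\ell_U\cong\ell_{NU}$.

It follows that $\mathcal M$ is monoidal with unit $U$. It inherits a pivotal structure from $\mathcal B$, with $\ell_a^\dagger=\ell_{a^*}$. Conditions (O4) and (O5) now say that also $r_b^\dagger=r_{b^*}$, including the duality maps. By (2.1), these two statements say that $\mathsf t^A$ is two-sided. Condition (O8) becomes $\operatorname{tr}^ld=\operatorname{tr}^rd=\phi^{-2}$.

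Put $FX=U\otimes X$. The two linearity constraints of $*$ give $FX*y\cong y\otimes X\cong y*FX$, and these lift $F$ to a braided functor $\widetilde{\mathcal C}\to\mathcal Z(\mathcal M)$. The dualities of $X$ and of $FX$ both satisfy (2.1) for the functor $-\otimes X$. They therefore agree, so $F$ is pivotal.

Finally, a bimodule endofunctor of $\mathcal M$ has the form $\ell_Z\cong r_Z$ with $Z\in\mathcal Z(\mathcal M)$. The $\mathcal C$-linearity of $\tau_1,\tau_2$ says that this isomorphism is $\mathcal C$-linear, i.e. that $\gamma_{Z,FX}=\gamma_{FX,Z}^{-1}$. Conditions (T6) and (T7) follow from (O6) and (O7) for $\ell_Z$ and $r_Z$. The map (3.1) is the half-braiding of $Z$. ∎

**Proposition 3.2.** Let $\mathcal S$ be a Witt trivialisation of $(\mathcal C,\mathcal D)$ with $F$ perfect. Suppose that $M\in\mathcal S$ and $d=\psi^2\in\operatorname{Aut}(M)$ satisfy $\kappa(M,d)=\mathrm{id}$ and $\operatorname{tr}^ld=\operatorname{tr}^rd\ne0$. Then there is an orbifold datum $\mathbb A$ with ${}_A\mathcal C\simeq\mathcal S$ and $\mathcal C_{\mathbb A}\simeq\mathcal D$.

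*Proof.* Lemma 2.2 gives $(A,\psi)$ and a trace-preserving equivalence $\mathcal S\simeq{}_A\mathcal C$. The tensor product and associator of $\mathcal S$ give $T$, $\alpha$ and $\bar\alpha$. The trace is two-sided, so Lemma 2.1 gives $\ell_a^\dagger=\ell_{a^*}$ and $r_b^\dagger=r_{b^*}$ with the duality maps of $\mathcal S$. This implies (O4)–(O7). Condition (O8) holds with $\phi^{-2}=\operatorname{tr}^rd$. By Proposition 3.1, $\mathcal C_{\mathbb A}$ is the centraliser of $\widetilde{\mathcal C}$ in $\mathcal Z(\mathcal S)$, which is $\mathcal D$. ∎

## 4 Witt trivialisations

Fix a Witt trivialisation $\mathcal S$ of $(\mathcal C,\mathcal D)$. Let $B\in\mathcal C$, $B'\in\mathcal D$ and $L\in\mathcal Z(\mathcal S)$ be the algebras of (P5) for $F$, $F'$ and the forgetful functor. Then $B'$ is the largest subobject of $L$ lying in $\mathcal D$, and similarly for $B$. Reversing the tensor product of $\mathcal S$ exchanges the roles of $\mathcal C$ and $\mathcal D$, so each statement below has a mirror image.

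### 4.1 The common condensation

Let $m\colon L\to\mathbb 1$ be the counit of the adjunction; it is an algebra map in $\mathcal S$. The maps
$$\rho_Y=(1\otimes m)\circ\gamma_{L,Y}\colon L\otimes Y\to Y$$
define a natural action of $L$ on all objects, and
$$\rho_{Y\otimes Y'}=(1\otimes\rho_{Y'})\circ(\gamma_{L,Y}\otimes1). \tag{4.1}$$
The underlying object of $L$ is the end $\int_YY\otimes Y^*$ [BV]. In other words, $a\mapsto\hat a=\rho\circ(a\otimes1)$ is a bijection from $\mathcal S(V,L)$ to the natural transformations $V\otimes-\to\mathrm{id}$, for every $V\in\mathcal S$.

**Lemma 4.1.** The map $a\mapsto\hat a$ is a bijection from $\mathcal S(\mathbb 1,F'B')$ to the $\mathcal C$-linear endomorphisms of $\mathrm{id}_{\mathcal S}$.

*Proof.* Let $a\colon\mathbb 1\to L$. By (4.1) and the bijection above, $\hat a_{FX\otimes Y}=1\otimes\hat a_Y$ holds for all $Y$ if and only if
$$(\gamma_{L,FX}-\gamma_{FX,L}^{-1})\circ(a\otimes1)=0.$$
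The maps in brackets are morphisms of $\mathcal Z(\mathcal S)$. The joint kernel of their mates $L\to FX\otimes L\otimes FX^*$ is the largest subobject of $L$ centralising $\widetilde{\mathcal C}$, which is $B'$. ∎

Call $Y\in\mathcal S$ *transparent* if $\rho_Y=m\otimes1$ on $F'B'\otimes Y$. The next lemma is a case of the Galois correspondence of [DMNO, Sec. 4], without semisimplicity.

**Lemma 4.2.** The transparent objects are exactly the objects of $\operatorname{im}F$.

*Proof.* For a tensor subcategory $\mathcal T\subseteq\mathcal S$, let $L_{\mathcal T}$ be the largest subobject of $L$ in $\mathcal Z(\mathcal S)$ on which $\rho_Y=m\otimes1$ for all $Y\in\mathcal T$. It is the value at $\mathbb 1$ of the right adjoint of $\mathcal Z(\mathcal S)\to\mathcal Z(\mathcal T;\mathcal S)$. By (P1) and (P2),
$$\operatorname{FPdim}L_{\mathcal T}=\operatorname{FPdim}\mathcal S/\operatorname{FPdim}\mathcal T.$$

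The transparent objects form a tensor subcategory $\mathcal T$. It contains $\mathcal T_0=\operatorname{im}F$, because $\gamma_{F'B',FX}=\gamma_{FX,F'B'}^{-1}$ is natural with respect to $m$. Hence $B'\subseteq L_{\mathcal T}\subseteq L_{\mathcal T_0}$.

Restrict $\gamma_{L,FX}$ and $\gamma_{FX,L}^{-1}$ to $L_{\mathcal T_0}\otimes FX$. They are morphisms of $\mathcal Z(\mathcal S)$ into $FX\otimes L$ which agree after composition with $1\otimes m$. By adjunction they are equal. So $L_{\mathcal T_0}$ centralises $\widetilde{\mathcal C}$ and lies in $B'$. Thus $L_{\mathcal T}=L_{\mathcal T_0}$, and comparing dimensions gives $\mathcal T=\mathcal T_0$. ∎

**Proposition 4.3.**

1. $F$ is perfect if and only if $B'$ is separable, and $F'$ is perfect if and only if $B$ is separable.
2. If $\mathcal S$ is exact, then $B,B'$ are condensable and $\mathcal C_B^\circ\simeq\mathcal D_{B'}^\circ$ as ribbon categories.

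*Proof.* (1) Under $\operatorname{im}F'\simeq\mathcal D_{B'}$, the map $m\colon F'B'\to\mathbb 1$ is the multiplication of $B'$. A bimodule section of it is therefore a map $e\colon\mathbb 1\to F'B'$ with
$$m\circ e=\mathrm{id},\qquad\mu\circ(1\otimes e)=e\circ m. \tag{4.2}$$
Given such an $e$, the natural endomorphism $\hat e$ has transparent image and is the identity on transparent objects. By Lemma 4.2 it splits off $\operatorname{im}F$ as a direct summand, so $F$ is perfect.

Conversely, let $F$ be perfect and let $\pi$ be the natural projection onto the summand $\operatorname{im}F$. It is $\mathcal C$-linear, so $\pi=\hat e$ by Lemma 4.1. Then $m\circ e=\pi_{\mathbb 1}=\mathrm{id}$. The two sides of the second identity in (4.2) correspond to $\rho\circ(1\otimes\pi)$ and $m\otimes\pi$, which agree by transparency. The claim for $F'$ is the mirror image.

(2) Both algebras are symmetric Frobenius by Lemma 2.2(2) with $M=\mathbb 1$. They are separable by (1), so they are condensable after rescaling $\Delta$ and $\varepsilon$.

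For $Y\in\mathcal D_{B'}$, the maps $\rho_Y$ and $m\otimes1$ are the two left actions obtained from the right action by the braiding and by its inverse. So $Y$ is transparent if and only if it is local. Lemma 4.2 and its mirror image give
$$\mathcal D_{B'}^\circ\simeq\operatorname{im}F\cap\operatorname{im}F'\simeq\mathcal C_B^\circ.$$
Both pivotal structures are that of $\mathcal S$, since they are determined on free modules. Two objects of the intersection are quotients of some $F'Z$ and $FX$. Their braiding in $\mathcal D_{B'}^\circ$ is induced by $\gamma_{F'Z,FX}$, and their braiding in $\mathcal C_B^\circ$ by $\gamma_{FX,F'Z}^{-1}$. These maps are equal. ∎

### 4.2 Cutting colours

For $d\in\operatorname{End}(M)$, let $\lambda_{M,d}$ be the lasso (1.1) with $d$ inserted in the $M$-loop. It is a partial trace of a map natural in $M$, so it is additive on $d$-invariant short exact sequences. Filtering $M$ so that $d$ acts by scalars on the subquotients, we see that $\lambda_{M,d}=\lambda_\Omega$ for some $\Omega\in\mathrm{Gr}(\mathcal S)$. On $\mathcal D(\mathbb 1,Z)$ it acts by the scalar $\operatorname{tr}^rd$.

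**Lemma 4.4.** Let $F$ be perfect, and let $e$ satisfy (4.2). Define $\beta\in\Bbbk$ by $\mu\Delta=\beta\,\mathrm{id}_B$, for the Frobenius structure of Lemma 2.2(2). Then
$$\kappa(M,d)=\beta\cdot\widehat{\lambda_{M,d}(e)}.$$

*Proof.* The endomorphism $\kappa(\mathbb 1,\mathrm{id})$ factors through $FF^\dagger$, so it vanishes on the complement of $\operatorname{im}F$. On the indecomposable module category $\operatorname{im}F$ it is a scalar. Applying $F^\dagger$ at $\mathbb 1$ shows that this scalar is $\beta$. So $\kappa(\mathbb 1,\mathrm{id})=\beta\hat e$. Substitute this in (2.3) with $M'=\mathbb 1$, and expand $\hat e_{M^*\otimes Y}$ by (4.1). ∎

Now let $\mathcal S$ be exact, so that $\beta\ne0$. Rescale the trace of $\mathcal D$ so that $\mu\Delta=\mathrm{id}_{B'}$. Then $e$ corresponds to $\Delta$, so it is the unit of $F'^\dagger\dashv F'$ at $\mathbb 1$. Hence
$$\mathcal D(B',Z)\to\mathcal S(\mathbb 1,F'Z),\qquad f\mapsto F'f\circ e, \tag{4.3}$$
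is bijective, and $\mathcal D(\mathbb 1,Z)$ corresponds to the maps factoring through $\varepsilon$. Lassos are natural in $Z$, so $\lambda_{M,d}$ is precomposition with an element $\sigma(M,d)\in\operatorname{End}(B')$. This defines $\sigma\colon\mathrm{Gr}(\mathcal S)\to\operatorname{End}(B')$.

**Proposition 4.5.** For an exact Witt trivialisation the following are equivalent:

1. It has a cutting colour.
2. Some pair $(M,d)$ satisfies $\kappa(M,d)\in\Bbbk^\times\mathrm{id}$ and $\operatorname{tr}^rd\ne0$.
3. $\dim B'\ne0$ and $\sigma$ is surjective.

In this case $\operatorname{tr}^l=\operatorname{tr}^r$ on $\mathcal S$.

*Proof.* Lemma 4.1 and (4.3) identify $\operatorname{End}(B')$ with the space of $\mathcal C$-linear endomorphisms of $\mathrm{id}_{\mathcal S}$. Here $\eta\varepsilon$ corresponds to $\mathrm{id}$. By Lemma 4.4, $\sigma(M,d)$ corresponds to $\beta^{-1}\kappa(M,d)$.

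We have $\varepsilon\circ\sigma(M,d)=\operatorname{tr}^r(d)\,\varepsilon$. So $\sigma(M,d)=t\,\eta\varepsilon$ implies $\operatorname{tr}^rd=t\dim B'$. Since $B'$ is haploid, $(M,d)$ is cutting if and only if $\sigma(M,d)\in\Bbbk\,\eta\varepsilon$ and $\operatorname{tr}^rd=1$. Thus (1) and (2) are both equivalent to the statement that $\dim B'\ne0$ and $\eta\varepsilon\in\operatorname{im}\sigma$.

The $\mathcal C$-linear endomorphisms of $\mathrm{id}_{\mathcal S}$ have as a basis the projections onto the indecomposable module summands of $\mathcal S$. For simple $M$, the endomorphism $\kappa(M,\mathrm{id})$ is a multiple of the projection onto the summand containing $M$. So the span of these endomorphisms contains $\mathrm{id}$ if and only if it is the whole space. This proves the equivalence with (3).

For the last claim, choose a projective $Z\in\mathcal D$ and $f\in\operatorname{End}(Z)$ with $\mathsf t(f)\ne0$. By (2.1), $\mathsf t(F'f)=\dim B'\cdot\mathsf t(f)\ne0$. For any endomorphism $d$ in $\mathcal S$, the half-braiding conjugates $d\otimes F'f$ to $F'f\otimes d$. Taking traces gives $\operatorname{tr}^l(d)\,\mathsf t(F'f)=\operatorname{tr}^r(d)\,\mathsf t(F'f)$. ∎

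## 5 Condensation inversion

*Proof of Theorem 1.1.* Let $\mathcal S$ be exact with cutting colour $\sum t_iM_i$, where all $t_i\ne0$. Put $M=\bigoplus M_i$ and $d=\bigoplus t_i\,\mathrm{id}$. By the proof of Proposition 4.5, we can rescale $d$ so that $\kappa(M,d)=\mathrm{id}$, and then $\operatorname{tr}^ld=\operatorname{tr}^rd\ne0$. Since $d$ is invertible and diagonal, it has an invertible square root. Proposition 3.2 now gives an orbifold datum with $\mathcal C_{\mathbb A}\simeq\mathcal D$.

Conversely, let $\mathcal D\simeq\mathcal C_{\mathbb A}$, and let $\mathcal M$ be as in Proposition 3.1. It is indecomposable by (P4). Its components $\mathcal M_{ij}$ are direct summands as $\mathcal C$-module categories. Decompose $(A,d)=\bigoplus(A_{ij},d_{ij})$ accordingly. By Lemma 2.2(1), $\kappa(A_{ij},d_{ij})$ is the identity on $\mathcal M_{ij}$.

Write $\operatorname{tr}^rd_{ij}=t_{ij}\,\mathrm{id}_{\mathbb 1_i}$. For every $i$ we have $\sum_jt_{ij}=\phi^{-2}\ne0$. So there is a cycle $i_1,\dots,i_n$ such that
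$$t=t_{i_1i_2}t_{i_2i_3}\cdots t_{i_ni_1}\ne0.$$
Let $\mathcal S=\mathcal M_{i_1i_1}$ and put
$$M=A_{i_1i_2}*\cdots*A_{i_ni_1},\qquad f=d_{i_1i_2}*\cdots*d_{i_ni_1}.$$
Then $\operatorname{tr}^rf=t$. Repeated use of (2.3) shows that $\kappa(M,f)=t/t_{i_ni_1}$ on $\mathcal S$.

The category $\mathcal S$ has a two-sided trace, so $\mathcal Z(\mathcal M)\simeq\mathcal Z(\mathcal S)$ is an MTC by (P4) and (P8). It contains $\widetilde{\mathcal C}$ by (P5), with centraliser $\mathcal D$. By (P3), $\mathcal S$ is a Witt trivialisation of $(\mathcal C,\mathcal D)$.

The functor $F$ is perfect because $\mathcal S$ is a summand of the exact module category ${}_A\mathcal C$. Since $\kappa(M,f)\ne0$, Lemma 4.4 gives $\beta\ne0$. So $B$ is separable, and $F'$ is perfect by Proposition 4.3. Thus $\mathcal S$ is exact, and it has a cutting colour by Proposition 4.5. ∎

The proof shows a little more: a given Witt trivialisation is the category ${}_A\mathcal C$ of an orbifold datum if and only if it is exact and has a cutting colour.

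**Corollary 5.1.** Let $B'$ be a condensable algebra in an MTC $\mathcal D$, and put $\mathcal E=\mathcal D_{B'}^\circ$. Then $\mathcal E$ is an orbifold of $\mathcal D$. The Witt trivialisation $\mathcal D_{B'}$ of $(\mathcal E,\mathcal D)$ comes from an orbifold datum in $\mathcal E$ if and only if $\dim B'\ne0$ and
$$\sigma\colon\mathrm{Gr}(\mathcal D_{B'})\to\operatorname{End}(B')$$
is surjective.

*Proof.* By (P6), $\mathcal D_{B'}$ is a Witt trivialisation. Its two algebras are $\mathbb 1\in\mathcal E$ and $B'\in\mathcal D$, so it is exact. The second claim follows from Proposition 4.5. In the mirror image the algebra to be cut is $\mathbb 1$, so $[\mathbb 1]$ is a cutting colour. This gives the first claim. ∎

**Corollary 5.2.** In every characteristic, an MFC $\mathcal D$ is an orbifold of an MFC $\mathcal C$ if and only if the two are Witt equivalent.

*Proof.* Let $\mathcal S$ be a Witt trivialisation. The functor $\mathcal Z(\mathcal S)\to\mathcal S$ is perfect and its source is semisimple. So $\mathcal S$ is semisimple, hence exact. The lasso of $F'X$ is composition with the endomorphism of $Z$ given by an encircling $X$-loop. By the scissors identity [Mul, Sec. 2.3],
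$$(\operatorname{Dim}\mathcal D)^{-1}\sum_{i\in\operatorname{Irr}\mathcal D}\dim(i)\,[F'i]$$
is a cutting colour. Now apply Theorem 1.1. ∎

## 6 Witt equivalence

We first show that the order of two condensations does not matter in the end.

**Lemma 6.1.** Any two condensations $\mathcal E_i=\mathcal C_{B_i}^\circ$, $i=1,2$, of an MTC have a common condensation.

*Proof.* Consider the condensable algebra $Q=B_1\boxtimes B_2$ in $\widetilde{\mathcal C}\boxtimes\mathcal C\simeq\mathcal Z(\mathcal C)$. By (P7), $\mathcal Z(\mathcal C_Q)\simeq\widetilde{\mathcal E_1}\boxtimes\mathcal E_2$. By (P4), a diagonal component $\mathcal S$ of $\mathcal C_Q$ is a Witt trivialisation of $(\mathcal E_1,\mathcal E_2)$.

A projective object $N\in\mathcal E_1$ is projective in $\mathcal C_{B_1}$. It is thus a summand of $P\otimes B_1$ for some projective $P\in\mathcal C$, and so it is projective in $\mathcal C$. Its image in $\mathcal S$ is a summand of the $Q$-module $N\otimes B_2$. This module is projective in $\mathcal C$, and therefore in $\mathcal C_Q$, because $Q$ is separable. The same argument applies to $\mathcal E_2$. So $\mathcal S$ is exact, and Proposition 4.3 applies. ∎

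*Proof of Theorem 1.2.* Proposition 4.3 gives (2)⇒(3), and Corollary 5.1 gives (3)⇒(1).

(1)⇒(3). Condensations compose, so (3) is an equivalence relation by Lemma 6.1. It contains the orbifold relation by Theorem 1.1 and Proposition 4.3.

(3)⇒(2). Let $\mathcal E$ be the common condensation. Put $\mathcal X=\widetilde{\mathcal C}\boxtimes\mathcal D$ and $Q=B\boxtimes B'$, so that $\mathcal X_Q^\circ\simeq\mathcal Z(\mathcal E)$. Let $L\in\mathcal Z(\mathcal E)$ be the algebra of the forgetful functor. It is simple by (P5) and (P6), and symmetric Frobenius by Lemma 2.2(2).

Regard $L$ as an algebra in $\mathcal X$. It remains haploid, commutative and symmetric Frobenius. Its ideals in $\mathcal X$ are local $Q$-modules, so it remains simple, hence exact. Local $L$-modules in $\mathcal X$ are local over $Q$, so $\mathcal X_L^\circ\simeq\mathcal Z(\mathcal E)_L^\circ\simeq\mathrm{Vect}$. By (P6), $\mathcal X_L$ is a Witt trivialisation of $(\mathcal C,\mathcal D)$.

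For $Z\in\mathcal D$, adjunction gives
$$\mathcal X(\mathbb 1\boxtimes Z,L)\cong\mathcal Z(\mathcal E)\big(\mathbb 1\boxtimes(Z\otimes B')^\circ,L\big)\cong\mathcal E\big((Z\otimes B')^\circ,\mathbb 1\big)\cong\mathcal D(Z,B').$$
So the subalgebra $B'\subseteq L$ is the largest subobject of $L$ in $\mathcal D$. Likewise $B$ is the largest one in $\widetilde{\mathcal C}$. Both are separable, so $\mathcal X_L$ is exact by Proposition 4.3.

For the last claim, note that a non-trivial condensation divides the Frobenius–Perron dimension by at least $4$. Repeated condensation therefore ends at an MTC without non-trivial condensable algebras. Two such categories in one class have a common condensation by (3), so they are equivalent. ∎

## 7 Examples

### 7.1 A condensation which cannot be inverted

Write $H^*(\mathcal X)=\operatorname{Ext}^*_{\mathcal X}(\mathbb 1,\mathbb 1)$. Cutting colours give a cohomological obstruction to being an orbifold.

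**Proposition 7.1.** If $\mathcal D$ is an orbifold of $\mathcal C$, there is a homomorphism of graded algebras $H^*(\mathcal C)\to H^*(\mathcal D)$. It makes $H^*(\mathcal D)$ a submodule of $\operatorname{Ext}^*_{\mathcal C}(\mathbb 1,B)$ for some $B\in\mathcal C$.

*Proof.* Take an exact Witt trivialisation $\mathcal S$ with cutting colour $\Omega$. Let $M\in\mathcal S$ act on $H^*(\mathcal S)$ by
$$\xi\mapsto\widetilde{\mathrm{ev}}_M\circ(1\otimes\xi\otimes1)\circ\mathrm{coev}_M.$$
If $I^\bullet$ is an injective resolution of $\mathbb 1$ in $\mathcal D$, then $F'I^\bullet$ is one in $\mathcal S$. The half-braiding $F'I^\bullet\otimes M^*\to M^*\otimes F'I^\bullet$ extends $\mathrm{id}_{M^*}$. So the action is induced by the lasso on the complex $\mathcal S(\mathbb 1,F'I^\bullet)$. The colour $\Omega$ projects this complex onto $\mathcal D(\mathbb 1,I^\bullet)$. Hence $F'$ identifies $H^*(\mathcal D)$ with the fixed points of $\Omega$ in $H^*(\mathcal S)$.

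The same computation with a resolution in $\mathcal C$ shows that $M$ acts on the image of $H^*(\mathcal C)$ by $\operatorname{tr}^r\mathrm{id}_M$. So $\Omega$ fixes this image, which therefore lies in $H^*(\mathcal D)$. Finally, $H^*(\mathcal S)\cong\operatorname{Ext}^*_{\mathcal C}(\mathbb 1,B)$ by adjunction. ∎

*Proof of Theorem 1.3.* Let $n$ be even, and let $\mathbb Z_n$ act on $V=\Bbbk^2$ by $\operatorname{diag}(\zeta,\zeta^{-1})$, with $\zeta$ a primitive $n$-th root of unity. Let $\mathcal A_n$ be the category of modules over the Hopf algebra $\Lambda V\rtimes\mathbb Z_n$. Equivalently, these are the representations of the supergroup $V\rtimes\mathbb Z_n$ on which the element of order two acts as the parity.

The category $\mathcal A_n$ is symmetric and ribbon. It is unimodular because $\mathbb Z_n$ acts trivially on $\Lambda^2V$. It is therefore spherical [SS], so $\mathcal C=\mathcal Z(\mathcal A_2)$ and $\mathcal D=\mathcal Z(\mathcal A_6)$ are MTCs.

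(1) The category $\mathcal A_2$ is a Witt trivialisation of $(\mathrm{Vect},\mathcal C)$. An exact one would have a projective unit and so be a fusion category. Its centre would then be semisimple [ENO], which $\mathcal C$ is not. Now apply Theorem 1.2.

(2) The algebra $Q$ of functions on $\mathbb Z_6/\mathbb Z_2$ is condensable of dimension $3$ in $\mathcal A_6\subset\mathcal D$. Since $(\mathcal A_6)_Q\simeq\mathcal A_2$, (P7) gives $\mathcal D_Q^\circ\simeq\mathcal C$.

The centre $\mathcal Z(\mathcal A_n)$ consists of the modules in $\mathcal A_n$ over the function algebra of the supergroup, with its adjoint action. The modules supported on the identity component form a direct summand containing $\mathbb 1$. Since $V$ is abelian, this summand is the category of modules over $\Lambda W\rtimes\mathbb Z_n$, where $W=V\oplus V^*$. Hence
$$H^*(\mathcal Z(\mathcal A_n))=\operatorname{Sym}(W^*)^{\mathbb Z_n},$$
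with $W^*$ in degree one. This is a domain of Krull dimension $4$. Moreover, $\operatorname{Ext}^*(\mathbb 1,X)$ is finitely generated over it for every $X$, because the same holds for the exterior algebra.

Suppose $\mathcal D$ were an orbifold of $\mathcal C$. Proposition 7.1 would give a finite graded homomorphism $H^*(\mathcal C)\to H^*(\mathcal D)$. A finite homomorphism between finitely generated domains of equal dimension is injective. But $\dim H^2(\mathcal C)=10$ and $\dim H^2(\mathcal D)=4$. ∎

### 7.2 Doubles of finite groups

*Proof of Theorem 1.4.* Put $\Gamma=G\times H$. Inverting degrees identifies $\widetilde{\mathcal Z(G)}$ with $\mathcal Z(G)$, so we are looking at pivotal tensor categories with centre $\mathcal Z(\Gamma)$.

**Step 1: the Witt trivialisations.** Every braided equivalence between centres of finite tensor categories is induced by a Morita equivalence ([EGNO, Thm. 8.12.3], [DN, Thm. 4.1]). The indecomposable exact module categories over $\mathrm{Vect}_\Gamma$ come from twisted group algebras $E=\Bbbk_\omega K$ with $K\le\Gamma$ [EGNO, Ex. 7.4.10]. So, apart from its pivotal structure, a Witt trivialisation $\mathcal S$ is the category of $E$-bimodules in $\mathrm{Vect}_\Gamma$, and a central object $Z$ is sent to $Z\otimes E$. Conversely, each such category is a Witt trivialisation for the pivotal structure coming from vector spaces.

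The bimodules supported on $K$ form a direct summand $\operatorname{Rep}K$. On $\operatorname{Rep}G$ and $\operatorname{Rep}H$, the functors $F$ and $F'$ are restriction along the two projections of $K$. The regular representations are projective in $\mathcal Z(G)$ and $\mathcal Z(H)$. Testing on them shows that
$$\mathcal S\text{ is exact}\iff p\nmid|K\cap G|\cdot|K\cap H|. \tag{7.1}$$

**Step 2: the lassos.** Let $K_H$ be the image of $K$ in $H$. For $V\in\operatorname{Rep}H$ we have $\mathcal S(\mathbb 1,F'V)=V^{K_H}$. On this space consider the Hecke operators
$$T_hv=\sum_{yK_H\subseteq K_HhK_H}yv.$$
A simple object $M\in\mathcal S$ is supported on one double coset $KxK$, say with $x=(g,h)$, and its homogeneous components have a common dimension $r$. It is free as a right $E$-module, with $r$ generators for each coset $yK\subseteq KxK$. Moving $v$ past a generator of degree $y$ replaces $v$ by $yv$. Hence
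$$\lambda_M(v)=r\sum_{yK\subseteq KxK}yv=r\,[K^h:K_x]\,T_hv, \tag{7.2}$$
where
$$K_x=K\cap xKx^{-1},\qquad K^h=\{(a,b)\in K: b\in hK_Hh^{-1}\}$$
are the stabilisers of $xK$ and $hK_H$ in $K$. A different pivotal structure only multiplies (7.2) by a scalar.

**Step 3: sufficiency.** Given $\iota$, take $K=\{(\iota s,s):s\in S\}$ and $\omega=1$. Then $\mathcal S$ is exact by (7.1). For each double coset $ShS$, choose $g$ as in (1.2) for $Q=S\cap hSh^{-1}$. Then $x=(g,h)$ has $K_x=K^h$, so the bimodule $M_h=\Bbbk[KxK]$ acts as $T_h$.

Since $K\cap H=1$, we have $\mathcal S(\mathbb 1,F'Z)=Z_1^S$ for all $Z\in\mathcal Z(H)$, where $Z_1$ is the component of trivial degree. The element $[H:S]^{-1}\sum_h[M_h]$ acts by averaging over $H/S$. It projects $Z_1^S$ onto $Z_1^H=\mathcal Z(H)(\mathbb 1,Z)$, so it is a cutting colour. Theorem 1.1 applies.

**Step 4: necessity.** Let $\mathcal S$ be exact with a cutting colour. By (7.2) the colour acts as $\sum a_hT_h$, the sum running over the double cosets of $K_H$. Take $V=\Bbbk H$. The image of $\sum_{y\in K_H}y$ must be $H$-invariant, so all $a_h$ equal one scalar $a$. Acting on invariant vectors gives $a\,[H:K_H]=1$. Thus $p\nmid[H:K_H]$, and by (7.2) every $h$ admits an $x=(g,h)$ with $p\nmid[K^h:K_x]$.

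By (7.1), a Sylow $p$-subgroup of $K$ injects into both $G$ and $H$. Its image $S$ in $H$ is a Sylow subgroup, so it has the form $\{(\iota s,s):s\in S\}$ with $\iota$ injective.

Let $Q\le S$ with $h^{-1}Qh\le S$, and take $x$ as above. The $p$-group $\widetilde Q=\{(\iota q,q):q\in Q\}$ lies in $K^h$. It therefore fixes a coset $zK_x$ in $K^h/K_x$. The coset $zxK$ contains an element $x'=(g',h)$, and $x'^{-1}\widetilde Qx'\le K$.

Now $x'^{-1}\widetilde Qx'$ and $\{(\iota s,s):s\in h^{-1}Qh\}$ both map isomorphically onto $h^{-1}Qh$. They are Sylow subgroups of its preimage in $K$, so they are conjugate by some $n\in K\cap G$. Conjugation by $n$ does not change the $H$-coordinate. Hence (1.2) holds with $g=g'n$.

Finally, embeddings in both directions force the two fusion systems to have Sylow subgroups of the same order and the same finite number of morphisms. They are then isomorphisms. ∎

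**Remark 7.2.** For a subgroup $K\le H$, the category $\mathcal Z(K)$ is the condensation of $\mathcal Z(H)$ by the functions on $H/K$. By Theorem 1.4, $\mathcal Z(H)$ is an orbifold of $\mathcal Z(K)$ exactly when $K$ contains a Sylow $p$-subgroup of $H$ and controls $p$-fusion. By Mislin's theorem [Mis], this means that restriction $H^*(H,\Bbbk)\to H^*(K,\Bbbk)$ is an isomorphism. We do not know whether cohomology decides the invertibility of an arbitrary condensation in the same way.
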